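\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}

\title[The shortest closed geodesic of a convex sphere]{The shortest closed geodesic and the area of a convex sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long can the shortest closed geodesic of a nonnegatively curved two-sphere of area $A$ be? The Calabi--Croke conjecture predicts the bound $12^{1/4}\sqrt A\approx 1.861\sqrt A$, and Treibergs proved the bound $\pi\sqrt{A/2}\approx 2.221\sqrt A$ in 1985. We prove the bound $2\sqrt A$. The conjectured constant is not reached. We maximize the ratio among polyhedra, and show that a maximizer carries min-max geodesics which are simultaneously stationary under variations of the metric. The main new ingredient is that two min-max geodesics of a generic convex polyhedron have at most two points in common.
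\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's min-max argument \cite{Bir} produces a closed geodesic on every Riemannian two-sphere. Let $\sys(S^2,g)$ be the least length of a nontrivial closed geodesic. Croke \cite{Cr88} bounded this number by a multiple of $\sqrt{\area(S^2,g)}$. His constant was lowered in \cite{NR} and \cite{Sab04}, and then to $4\sqrt2$ by Rotman \cite{Rot}. The Calabi--Croke conjecture asserts that
\begin{equation}\label{eq-CC}
\sys(S^2,g)^2\le 2\sqrt3\,\area(S^2,g),
\end{equation}
with equality in the limit for the double of a flat equilateral triangle. Inequalities of this type are known near the doubled triangle (\cite{Bal}, \cite{Sab10}) and for sufficiently pinched metrics \cite{ABHS}.

The sharp constant is unknown even for convex surfaces, see \cite{DH}, although the doubled triangle is itself convex. In this class Treibergs \cite{Tre} proved that $\sys^2\le\frac{\pi^2}{2}\area$, where $\pi^2/2\approx4.93$. We know of no better bound in the literature. Recent accounts and related estimates can be found in \cite{DH} and \cite{MR2}.

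In \cite{MR}, Montezuma and Ribeiro applied min-max methods to the distance function on the pairs of points of a sphere, following \cite{AMS}. Their analysis has two steps. By a convex hull argument, the min-max value is carried by a family of \emph{simultaneously stationary} geodesics, one convex combination of whose first variations vanishes. Then the possible families are restricted, by perturbing the curves and applying a curve shortening process until minimality is contradicted. They do not consider the area. The argument in this article has two similar steps, with the metric as the variable, in place of the pair of points.

\subsection{The area bound}

Our main result is the following.

\begin{thm}\label{thm-main}
Every smooth metric $g$ of nonnegative curvature on $S^2$ satisfies
$$\sys(S^2,g)^2\le4\,\area(S^2,g).$$
\end{thm}

Since $2\sqrt3\approx3.46$, this falls short of \eqref{eq-CC}, which remains open for convex surfaces. The bound on the length is within $7.5\%$ of the conjectured one. Section \ref{subsect-example} shows where the loss occurs.

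\subsection{Simultaneously stationary loops}

By a \emph{polyhedron} we mean a flat metric on $S^2$ with finitely many conical points, the \emph{vertices}, of angles smaller than $2\pi$. The curvature $\kappa_v\in(0,2\pi)$ of a vertex $v$ is $2\pi$ minus its angle, and $\sum_v\kappa_v=4\pi$. A polyhedron is \emph{generic} if no set of vertices has total curvature $2\pi$.

\begin{defi}
Let $P$ be a generic polyhedron. A piecewise smooth simple closed curve is \emph{balanced} if each of the two open disks that it bounds has total curvature less than $2\pi$. The infimum of the lengths of balanced curves is denoted by $L(P)$. A \emph{tight loop} is a balanced curve of length $L(P)$ which is a geodesic loop based at a vertex and contains no other vertex.
\end{defi}

The idea of finding closed geodesics by bisecting the curvature is due to Poincar\'e \cite{Poi}. For smooth metrics it was carried out in \cite{Cr82} and \cite{HM}, and \cite{CaCao} relates the shortest closed geodesic to min-max. Tight loops are quasigeodesics in the sense of \cite{Pog}, and each one lies in a nearly optimal sweepout (Lemma \ref{lemm-sweepout}).

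\begin{prop}\label{prop-tight}
Let $P$ be a generic polyhedron. Every sequence of balanced curves with lengths tending to $L(P)$ has a subsequence converging uniformly to a tight loop. There are finitely many tight loops, and both angles of a tight loop at its base vertex are less than $\pi$.
\end{prop}

A tight loop $\gamma$ persists as a geodesic loop on the nearby polyhedra with the same cone angles. Let $\ell_\gamma$ be its length, viewed as a function of the polyhedron. The next definition resembles the one in \cite{MR}, whose terminology we borrow.

\begin{defi}\label{defi-stationary}
Tight loops $\gamma_1,\dots,\gamma_k$ of $P$ are \emph{simultaneously stationary} if there are weights $w_i>0$ with $\sum w_i=1$ such that $\sum w_i\,\ell_{\gamma_i}^2/\area$ has vanishing derivative at $P$, in the space of polyhedra with the cone angles of $P$.
\end{defi}

This is a version of Voronoi's notion of eutaxy, see \cite{Bav}. Similar conditions for extremal metrics appear in \cite{Cal} and \cite{AM}.

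\begin{thm}\label{thm-polyhedra}
Every generic polyhedron satisfies $L(P)^2\le4\,\area(P)$.
\end{thm}

We prove Theorem \ref{thm-polyhedra} at a maximizer of $L^2/\area$, where a simultaneously stationary family exists. Inserting a flat strip of height $t$ along one tight loop adds $tL$ to the area, to first order. Another loop gains at most $t$ each time it crosses the strip. So the ratio is governed by the number of crossings.

\subsection{Intersections of tight loops}

The key restriction on the stationary families is the following theorem.

\begin{thm}\label{thm-crossing}
Let $X$ and $Y$ be distinct tight loops of a generic polyhedron.
\begin{enumerate}
\item[(I)] If their base vertices are different, they have at most two points in common.
\item[(II)] If they have the same base vertex, they have at most one other point in common.
\end{enumerate}
\end{thm}

If there were more intersections, exchanging arcs of $X$ and $Y$ would create corners, which can be cut. The difficulty is that the new curves need not be balanced. We move $X$ and $Y$ in a two-parameter family, using the curve shortening flow, and find a balanced exchange by a degree argument. The comparison of two families of curves is inspired by \cite{RS}, and the way the exchanges are combined by the reflection construction of \cite{Dav}.

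\subsection*{Organization:}
Section \ref{sect-reduction} proves Proposition \ref{prop-tight}, constructs extremal polyhedra, and deduces Theorem \ref{thm-main} from Theorem \ref{thm-polyhedra}. Section \ref{sect-crossing} proves Theorem \ref{thm-crossing}. Section \ref{sect-stationary} studies simultaneously stationary loops and proves Theorem \ref{thm-polyhedra}.

\section{Balanced curves, sweepouts, and extremal polyhedra}\label{sect-reduction}

We write $|c|$ for the length of a curve $c$. A balanced curve passes through some vertex, because the total curvature is $4\pi$. A simple closed curve at distance $d$ from a vertex can be made to pass through it, by pushing a thin \emph{finger} from a nearest point. This adds at most $3d$ to the length, keeps the curve simple, and leaves the other vertices on their sides. A balanced curve remains balanced under this operation.

\subsection{Tight loops}

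\begin{proof}[Proof of Proposition \ref{prop-tight}]
Let $c_j$ be a minimizing sequence, parametrized with constant speed. We may assume that it converges uniformly to a closed curve $\gamma$. A curve in a small ball is not balanced, so $\gamma$ is not constant. Each shortening of $\gamma$ described below can be performed on the curves $c_j$, for large $j$, with a gain independent of $j$. Hence none of them can preserve the property of being balanced.

In a small disk without vertices, replacing all arcs of $c_j$ by chords keeps the curve simple and balanced. It follows that $\gamma$ is a finite chain of geodesic segments joining vertices. These segments do not cross transversally.

Suppose that $\gamma$ passes twice through a vertex $u$. The two passages do not cross, so they cut off sectors at $u$ with disjoint interiors. One of these has angle less than $\pi$, possibly zero. Take an innermost passage in that sector and cut its corner by a chord. The curve still comes arbitrarily close to $u$ along another passage, which we push through $u$. The result is shorter and balanced, a contradiction. Thus $\gamma$ visits each vertex at most once. It is therefore simple, or it is one segment traversed back and forth.

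Let $U$ be the set of vertices on $\gamma$. Using fingers, assume that $c_j$ passes through all of them. Let $\omega^\pm<2\pi$ be the total curvatures on the two sides of $c_j$. For $u\in U$, let $\pi-a_u^\pm$ be the angles of $\gamma$ on these sides. Then $a_u^++a_u^-=\kappa_u$, and the Gauss--Bonnet theorem gives
$$\alpha^\pm:=\sum_{u\in U}a_u^\pm=2\pi-\omega^\pm>0 .$$
If $a_u^+>0$, cutting the corner at $u$ on the positive side shortens the curve and moves $u$ to the negative side. The result cannot be balanced, so $\kappa_u\ge\alpha^-$. The inequality is strict because $P$ is generic. In the same way, $a_u^->0$ implies $\kappa_u>\alpha^+$.

If $U$ had two or more elements, we could choose $u\ne u'$ with $a_u^+>0$ and $a_{u'}^->0$. Then $\kappa_u+\kappa_{u'}>\alpha^++\alpha^-=\sum_{U}\kappa$, which is impossible. So $U=\{v\}$, the curve $\gamma$ is a tight loop, and $a_v^\pm=\alpha^\pm>0$. Finally, a polyhedron has only finitely many geodesic segments of bounded length joining vertices.
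\end{proof}

\subsection{Smoothing and curve shortening}\label{subsect-smoothing}

We use the following properties of the curve shortening flow on a closed smooth surface.
\begin{enumerate}
\item[(F1)] A smooth embedded curve stays embedded, its length does not increase, and it depends smoothly on the initial curve. It either shrinks to a point in finite time, or exists for all time with geodesic curvature tending to zero \cite{Gra}.
\item[(F2)] Two distinct solutions meet in finitely many points at positive times, and the number of these points does not increase. It drops strictly across a tangency, already in a small neighborhood of the point of tangency \cite{Ang88}, \cite{Ang91}.
\end{enumerate}

Fix a generic polyhedron $P$ with metric $g_P$, and put $L=L(P)$. Fix $\delta>0$ smaller than the distance from $2\pi$ to the total curvature of any set of vertices. In the next lemma, $o(1)$ tends to zero with $\varepsilon$, uniformly in the curves considered.

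\begin{lemm}\label{lemm-smoothing}
There are smooth nonnegatively curved spheres $(M_\varepsilon,g_\varepsilon)$, identified with $P$ by piecewise smooth homeomorphisms, whose curvature measures $\omega$ have the following properties.
\begin{enumerate}
\item[(i)] We have $g_\varepsilon=g_P$ outside balls of radius $o(1)$ about the vertices, and the ball about $v$ has curvature $\kappa_v$. Moreover, $(1-o(1))g_P\le g_\varepsilon\le Cg_P$.
\item[(ii)] If a disk $D$ satisfies $|\omega(D)-2\pi|\le\delta$, then $|\partial D|\ge L-o(1)$.
\item[(iii)] Fix $c>0$ and let $\varepsilon$ be small. If $\partial D$ is smooth and $|\partial D|\le L-c$, then $\partial D$ shrinks to a point in finite time under the flow. Meanwhile $\omega(D)-2\pi$ keeps its sign and exceeds $\delta$ in absolute value.
\end{enumerate}
\end{lemm}

\begin{proof}
Near a vertex, $g_P=d\rho^2+\lambda^2\rho^2d\phi^2$ with $\lambda<1$. Replace it by a smooth metric $dr^2+f(r)^2d\phi^2$, where $f$ is concave, $f(r)=r$ near $0$, and $f(r)=\lambda(r+b)$ for $r\ge\varepsilon$, with $0<b=O(\varepsilon)$. Identify the two surfaces by $\rho=\min\{(1+\sqrt\varepsilon)r,\,r+b\}$. Since $\lambda r\le f(r)\le r$, property (i) follows.

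For (ii), view $\partial D$ in $P$ and push a finger to the center of each ball that it meets. Each open side of the new curve contains only vertices whose whole balls were on that side. So its curvature is at most $2\pi+\delta$, and hence less than $2\pi$. The new curve is balanced and has length at most $(1+o(1))|\partial D|+o(1)$.

For (iii), the flow does not increase length, so (ii) keeps $|\omega(D)-2\pi|>\delta$. By the Gauss--Bonnet theorem, the geodesic curvature cannot tend to zero. Now apply (F1).
\end{proof}

Let $X$ be a tight loop based at $v$, and let $D_X$ be one of the disks that it bounds. The two ends of $X$ cut a neighborhood of $v$ into two sectors of angles less than $\pi$. Let $T^-\subset D_X$ and $T^+$ be small isosceles triangles with apex $v$ that span these sectors. For $s\in[-1,1]$, let $X_s$ be the boundary of
\begin{equation}\label{eq-cut}
D_{X_s}=D_X\cup sT^+\quad(s\ge0),\qquad D_{X_s}=D_X\setminus|s|T^-\quad(s\le0),
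\end{equation}
where the triangles are rescaled from $v$. In $M_\varepsilon$ we have
\begin{equation}\label{eq-length}
|X_s|\le L-c|s|+o(1)
\end{equation}
for some $c>0$. Also $\omega(D_{X_{-1}})<2\pi<\omega(D_{X_1})$.

\begin{lemm}\label{lemm-sweepout}
For every $\eta>0$ there is a sweepout of $P$ by closed curves of length at most $L+\eta$. That is, the curves begin and end at points and define a map $S^2\to P$ of degree $\pm1$.
\end{lemm}

\begin{proof}
Round off the corners of $X_{\pm1}$ and flow these two curves in $M_\varepsilon$. By Lemma \ref{lemm-smoothing}(iii), both shrink to points, and the enclosed curvatures tend to $0$ and to $4\pi$. Together with the curves $X_s$, we obtain a sweepout. Its lengths in $P$ are at most $L+o(1)$, by \eqref{eq-length} and Lemma \ref{lemm-smoothing}(i).
\end{proof}

\subsection{Extremal polyhedra}

Let $g_0$ be the round metric on $S^2\subset\mathbb R^3$. By \cite{Tro}, the polyhedra with curvatures $\kappa_1,\dots,\kappa_n$ are, up to scaling and isometry, the metrics
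\begin{equation}\label{eq-conformal}
\prod_{i=1}^n|z-z_i|^{-\kappa_i/\pi}\,g_0,\qquad z_i\in S^2,
\end{equation}
with distinct $z_i$. Moving all $z_i$ by a M\"obius transformation only rescales the polyhedron. Suppose that no subfamily of the $\kappa_i$ has sum $2\pi$. Let $\mathcal M$ be the class of metrics \eqref{eq-conformal} in which the $z_i$ may coincide, provided that the total curvature at each point is less than $2\pi$. All of them are generic polyhedra.

\begin{prop}\label{prop-extremal}
The function $L^2/\area$ attains its maximum on $\mathcal M$.
\end{prop}

\begin{proof}
Take a maximizing sequence $P_j$. All atoms of $\sum\kappa_i\delta_{z_i}$ are less than half of the total mass. So, after a M\"obius transformation, $\sum\kappa_iz_i=0$ in $\mathbb R^3$, see \cite{DE}. Pass to a subsequence along which the $z_i$ converge. The limit measure has center of mass zero, so its atoms are at most $2\pi$, and hence less than $2\pi$. It defines some $P\in\mathcal M$. The metrics converge locally uniformly away from the vertices of $P$, and Fatou's lemma gives $\area(P)\le\liminf\area(P_j)$.

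Let $\gamma$ be a tight loop of $P$, based at $v$, and let $B$ be the round disk of small radius $\rho$ about $v$. For large $j$, the length element of $P_j$ on $B$ is at most $C\sum_{z_i\in B}|z-z_i|^{-\kappa_v/2\pi}$ times the round one. This follows from the inequality between weighted means. So every round segment in $B$ has length at most $C\rho^{1-\kappa_v/2\pi}$ in $P_j$. Replace the arc $\gamma\cap B$ by a segment, and push a finger to each $z_i\in B$. This gives a balanced curve of $P_j$. Letting $j\to\infty$ and then $\rho\to0$, we get $\limsup L(P_j)\le L(P)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}, assuming Theorem \ref{thm-polyhedra}}

Let $\mu$ be the curvature measure of $g$. After uniformization and scaling, $g=e^{2u}g_0$ with
$$u(z)=-\frac1{2\pi}\int\log|z-w|\,d\mu(w).$$
Approximate $\mu\ge0$ weakly by finitely supported measures $\mu_j\ge0$ of mass $4\pi$, with atoms less than $2\pi$ and no set of mass $2\pi$. Define $u_j$ by the same formula. Then $e^{2u_j}g_0$ is a generic polyhedron $P_j$.

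Replacing $|z-w|$ by $\max\{|z-w|,\rho\}$ lowers $u_j$, and changes $u$ uniformly little when $\rho$ is small. For fixed $\rho$, the truncated potentials converge uniformly. Hence $u_j\ge u-\eta_j$ with $\eta_j\to0$. Since $u_j$ and $u$ have the same round average, $u_j\to u$ in $L^1$.

Each point has a neighborhood of $\mu_j$-mass at most $\pi/2$ for large $j$. By Jensen's inequality, $e^{4u_j}$ is bounded in $L^1$. Therefore $\area(P_j)\to\area(S^2,g)$.

The identity map from $P_j$ to $(S^2,g)$ is $e^{\eta_j}$-Lipschitz. Lemma \ref{lemm-sweepout} and Birkhoff's min-max theorem give
$$\sys(S^2,g)\le e^{\eta_j}L(P_j)\le 2e^{\eta_j}\sqrt{\area(P_j)} .$$
Let $j\to\infty$. \qed

\section{Intersections of tight loops}\label{sect-crossing}

In this section we prove Theorem \ref{thm-crossing}. Suppose that it fails for $X$ and $Y$. Away from the vertices, these loops meet transversally in finitely many points, which we call the \emph{fixed crossings}. There are three cases.
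\begin{enumerate}
\item[(A)] The base vertices are different.
\item[(B)] Both loops are based at $v$, and their ends alternate around $v$.
\item[(C)] Both loops are based at $v$, and their ends do not alternate.
\end{enumerate}

\subsection{A two-parameter family of pairs of curves}

In cases (A) and (B), define $X_s$ and $Y_t$ by \eqref{eq-cut}, for $(s,t)$ in the square $\Lambda_0=[-1,1]^2$.

In case (C), choose the disks $D_X$ and $D_Y$ so that the sector of $D_X$ at $v$ lies inside that of $D_Y$. Call their angles $\theta_X<\theta_Y$. Use the same two triangles for both curves in \eqref{eq-cut}: the triangle $T^-$ spans the sector of $D_Y$, and $T^+$ spans the complement of the sector of $D_X$. Estimate \eqref{eq-length} still holds for both families. Put $\Lambda_0=\{-1\le t\le s\le1\}$, and decrease $\delta$ so that $2\delta<\theta_Y-\theta_X$.

In all cases, the triangles are taken so small that they meet only the ends of the loops at their apex.

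In case (B), the curves $X_s$ and $Y_t$ cross exactly once near $v$. In case (C) with $t<s$, they cross exactly twice near $v$. These counts are immediate, except in a sector between an end of $X$ and an end of $Y$ which is covered by both triangles in use. There, $X_s$ follows the end of $X$ down to some distance $a$ from $v$, and then runs straight to the end of $Y$, reaching it at distance $b$. Likewise, $Y_t$ follows the end of $Y$ down to distance $b'$ and reaches the end of $X$ at distance $a'$. The triangles are isosceles, so $b<a$ and $a'<b'$. Hence there is exactly one crossing in such a sector.

In case (C), the two crossings near $v$ bound a region $G$, the part of $D_{X_s}\setminus D_{Y_t}$ near $v$. This region is empty on the diagonal $s=t$.

The total number of crossings is even, say $2k$, and our assumption gives $k\ge2$. A \emph{bigon} is a component of the complement of the two curves which is bounded by one arc of each. For instance, $G$ is a bigon.

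From now on we work in $M_\varepsilon$, with $\varepsilon$ small. Let $\Gamma$ be the boundary of $\Lambda_0$ in cases (A) and (B), and the union of the sides $s=1$ and $t=-1$ in case (C). After decreasing $c$, estimate \eqref{eq-length} shows that over $\Gamma$ one of the two curves has length at most $L-c$, and
\begin{equation}\label{eq-sum}
|X_s|+|Y_t|\le2L-c .
\end{equation}
Round off the corners of the curves over $\Gamma$, gradually over a thin collar of $\Gamma$, keeping these bounds and the crossings. We may do this so that the crossings over $\Gamma$ are transversal, except at the two endpoints of $\Gamma$ in case (C). There the curves touch near $v$ without crossing.

For $p\in\Gamma$, let both curves evolve by the curve shortening flow. Let $\tau(p)$ be the first time at which they are tangent or one of them disappears. It is finite by Lemma \ref{lemm-smoothing}(iii). Before that time the pattern of crossings does not change.

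\medskip
\textbf{Claim 1:} The function $\tau$ is continuous. For every $\eta>0$ there is $\sigma\in(0,1)$ such that, for all $p\in\Gamma$, some bigon has curvature less than $\eta$ at time $\sigma\tau(p)$.

\begin{proof}[Proof of Claim 1]
Lower semicontinuity follows from (F1).

Suppose that $\tau(p)>0$ is a time of tangency. By (F2), shortly afterwards the curves meet transversally in fewer than $2k$ points. The same holds for nearby parameters, which gives upper semicontinuity at $p$. Take a small box around the point of tangency, in which the curves are graphs that are disjoint at the two lateral sides. The number of crossings in the box drops and keeps its parity, so it was at least two. Two consecutive crossings in the box bound a bigon. This bigon stays in the box for all nearby parameters and times, as long as the pattern persists.

Suppose that one curve disappears at time $\tau(p)$. Shortly before, it lies in a small ball, and so do the curves for nearby parameters. By comparison with a small circle, these stay in a small ball and disappear soon. The small disk bounded by such a curve is cut by $k$ disjoint arcs of the other curve, so it contains a bigon.

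At an endpoint of $\Gamma$ in case (C), we have $\tau=0$. The maximum principle separates the curves near $v$ at once, leaving $2k-2$ transversal crossings. So $\tau$ tends to zero at this endpoint, and $G$ stays thin until that time.

The second assertion follows from these three descriptions and the compactness of $\Gamma$.
\end{proof}

Fix $\eta=\delta/(8k)$. Attach to $\Lambda_0$ the set of pairs $(p,\tau')$ with $p\in\Gamma$ and $0\le\tau'\le\sigma\tau(p)$. We obtain a closed disk $\Lambda$ which parametrizes pairs of curves with a constant pattern of crossings, degenerating only on the diagonal in case (C). We keep writing $X$, $Y$, $D_X$, $D_Y$ for these curves and their disks. The bigons can be labeled consistently over $\Lambda$. At each point of $\partial\Lambda$, some bigon has curvature less than $\eta$.

\subsection{Exchanging the sides of bigons}

The crossings divide each curve into $2k$ arcs. Since $k\ge2$, no arc borders two bigons. We call the pattern a \emph{necklace} if every arc of $X$ borders a bigon.

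Let $S$ be a set of bigons. Exchanging the two sides of each bigon in $S$ turns $X$ and $Y$ into curves $X^S$ and $Y^S$. Each of these passes once through every crossing, so both are simple, and
$$|X^S|+|Y^S|=|X|+|Y|.$$
They bound the symmetric differences of $D_X$ and of $D_Y$ with the union of $S$. Let $\Psi_S:\Lambda\to\mathbb R^2$ record the curvatures of these two disks, each minus $2\pi$. Then
\begin{equation}\label{eq-Psi}
\Psi_S=\Psi_\varnothing-\sum_{B\in S}\omega(B)\,e_B,\qquad e_B=(\pm1,\pm1).
\end{equation}
Here the first sign is $+$ when $B\subset D_X$, and the second is $+$ when $B\subset D_Y$. We use the maximum norm on $\mathbb R^2$.

\medskip
\textbf{Claim 2:} Let $S\ne\varnothing$. If the pattern is a necklace, assume also that $S$ has at most two elements. Then $|\Psi_S|\ge\delta$ on $\Lambda$.

\begin{proof}[Proof of Claim 2]
By continuity, we may ignore the diagonal in case (C). Suppose that $|\Psi_S|<\delta$ at some parameter. By Lemma \ref{lemm-smoothing}(ii), both $X^S$ and $Y^S$ have length at least $L-o(1)$. This contradicts \eqref{eq-sum} on the collar of $\Gamma$ and on the attached part of $\Lambda$. So the parameter lies in the rest of $\Lambda_0$, where $|X^S|+|Y^S|\le2L+o(1)$.

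If $X^S$ switches between $X$ and $Y$ at a fixed crossing, it has a corner there. This corner lies in a flat region. Cutting it saves a length independent of $\varepsilon$ and does not change the enclosed curvature. This again contradicts Lemma \ref{lemm-smoothing}(ii).

The number of crossings at which $X^S$ switches is even. It is not zero, since otherwise all $2k\ge4$ arcs would be exchanged and the pattern would be a necklace. So we are in case (C), and the switches are the two crossings near $v$. Either $S=\{G\}$, or the other $2k-1\ge3$ arcs are exchanged. In the latter case the pattern is a necklace, and this is excluded.

Let $S=\{G\}$. Near $v$, the two new disks are $D_X\cap D_Y$ and $D_X\cup D_Y$, so the first lies inside the second. By the Gauss--Bonnet theorem, the remaining vertices contribute $\pi+\theta_X$ to the first disk and $\pi+\theta_Y$ to the second. Thus the second coordinate of $\Psi_S$ exceeds the first by at least $\theta_Y-\theta_X>2\delta$, a contradiction.
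\end{proof}

\textbf{Claim 3:} On $\partial\Lambda$ we have $|\Psi_\varnothing|\ge\delta$, and $\Psi_\varnothing$ has winding number $\pm1$ about the origin.

\begin{proof}[Proof of Claim 3]
Write $\Psi_\varnothing=(\psi,\psi')$. By Lemma \ref{lemm-smoothing}(iii), we have $\pm\psi>\delta$ on the part of $\partial\Lambda$ issued from the side $s=\pm1$. In the same way, $\pm\psi'>\delta$ on the part issued from $t=\pm1$. This settles cases (A) and (B).

In case (C), on the diagonal we have $D_X\subset D_Y$ near $v$, so $\psi'-\psi>2\delta$ as above. The functions $\psi$, $-\psi'$ and $\psi'-\psi$ are positive on the three respective sides of $\partial\Lambda$, and their sum is zero. This gives the winding number.
\end{proof}

\subsection{Proof of Theorem \ref{thm-crossing}}

In \eqref{eq-Psi}, replace each weight $\omega(B)$ by $\max\{\omega(B)-\eta,0\}$. There are at most $2k$ bigons, so each $\Psi_S$ changes by at most $\delta/4$. Now $\partial\Lambda$ can be divided into finitely many arcs, on each of which the weight of some bigon vanishes identically.

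Suppose first that the pattern is not a necklace. If the weight of $B$ vanishes on a boundary arc, then $\Psi_S=\Psi_{S\cup\{B\}}$ on that arc, for every $S$. So the sum over all $S$ of $(-1)^{\#S}$ times the variation of the argument of $\Psi_S$ along the arc is zero. Adding over the arcs gives
$$\sum_S(-1)^{\#S}\operatorname{wind}(\Psi_S|_{\partial\Lambda})=0 .$$
By Claim 2, each $\Psi_S$ with $S\neq\varnothing$ has no zero in the disk $\Lambda$, so its winding number is zero. This contradicts Claim 3.

Suppose now that the pattern is a necklace. Consecutive bigons lie in opposite quadrants at their common vertex. So all the vectors $e_B$ equal $\pm e$, for a single vector $e$. Perturb $\Psi_\varnothing$ by less than $\delta/4$, so that it is smooth and both it and its restriction to $\partial\Lambda$ are transversal to the line $\mathbb Re$. Keep defining $\Psi_S$ by \eqref{eq-Psi}, with the new weights.

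By Claim 3, the boundary curve meets each half of the line $\mathbb Re$ an odd number of times. Hence $\Psi_\varnothing^{-1}(\mathbb Re)$ contains an arc $J$ whose endpoints $p_\pm\in\partial\Lambda$ are mapped to opposite halves. On $J$ we can write $\Psi_S=f_Se$, with real functions $f_S$ and $f_\varnothing(p_+)>0>f_\varnothing(p_-)$. By Claim 2, $f_S$ has constant sign on $J$ when $S$ has one or two elements.

Let $B_\pm$ be a bigon of weight zero at $p_\pm$. Then $f_{\{B_+\}}>0$ and $f_{\{B_-\}}<0$ on $J$. In particular $B_+\ne B_-$. But $f_{\{B_+,B_-\}}$ equals $f_{\{B_-\}}$ at $p_+$ and equals $f_{\{B_+\}}$ at $p_-$. So it changes sign, a contradiction. \qed

\section{Simultaneously stationary loops and the area}\label{sect-stationary}

\subsection{Polyhedra with given cone angles}

Let $P$ be a generic polyhedron with $n$ vertices. Fix a geodesic triangulation with these vertices, and a developing map to $\mathbb C$ of the universal cover of their complement. A lifted path joining two vertices has a \emph{displacement}, the difference of its developed endpoints. Changing the lift multiplies the displacement by a unit complex number, which depends only on the cone angles and the deck transformation.

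Let $E$ be the complex vector space of all assignments of numbers to the oriented lifted edges which obey this rule and have sum zero around each triangle. The polyhedron $P$ defines a point $x\in E$. The displacement of any lifted path joining vertices extends to a linear form on $E$. We use the following theorem of Thurston \cite[Section 3]{Thu}.

\begin{thm}[Thurston]\label{thm-Thurston}
The space $E$ has dimension $n-2$. Each $y\in E$ near $x$ gives the edge displacements of a polyhedron $P_y$ with the cone angles of $P$, and all nearby polyhedra with these angles arise in this way. Moreover, $\area(P_y)=\frac12H(y,y)$ for a Hermitian form $H$ of signature $(1,n-3)$.
\end{thm}

We take $H$ linear in its first argument. The signature implies that
\begin{equation}\label{eq-reverse}
|H(a,b)|^2\ge H(a,a)H(b,b)\quad\text{if }H(a,a)>0\text{ and }H(b,b)>0.
\end{equation}
The map from $P_y$ to $P_{y'}$ which is affine on each triangle is $(1+O(|y-y'|))$-bi-Lipschitz. We use these maps to identify the polyhedra near $P$.

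For a tight loop $\gamma$, let $z_\gamma:E\to\mathbb C$ be its displacement, multiplied by a unit constant so that $z_\gamma(x)=L=L(P)$. Then $\ell_\gamma(y)=|z_\gamma(y)|$ near $x$.

\subsection{Grafting along a tight loop}

Let $\gamma$ be a tight loop based at $v$, with angles $\theta^\pm<\pi$. By the Gauss--Bonnet theorem, the corresponding loop of $P_y$ has the same angles. Cut $P_y$ along it, and insert a rectangle of length $\ell_\gamma(y)$ and height $t$. The two sides of length $t$ bound a hole. Close it with two copies of a triangle with base $t$ and base angles $(\pi-\theta^\pm)/2$, glued to each other along their other sides.

The two copies of $v$ become flat points, and the common apex of the triangles has angle $\theta^++\theta^-$. So the result is a polyhedron with the same cone angles. We call it the \emph{grafting} of $P_y$ along $\gamma$ with height $t$. Its area is $\area(P_y)+t\ell_\gamma(y)+O(t^2)$.

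Let $c$ be a simple loop based at a vertex and containing no other vertex. We write $\ell_c(y)$ for the infimum of the lengths in $P_y$ of the simple loops isotopic to $c$, with the vertices fixed. This function is locally Lipschitz and homogeneous of degree one.

\begin{lemm}\label{lemm-grafting}
Each tight loop $\gamma$ has a vector $\xi_\gamma\in E$ with the following properties.
\begin{enumerate}
\item[(a)] For $y$ near $x$ and small $t\ge0$, the grafting of $P_y$ along $\gamma$ is $P_{y'}$, where $y'=y+t\,\frac{z_\gamma(y)}{|z_\gamma(y)|}\,\xi_\gamma$.
\item[(b)] We have $H(\cdot,\xi_\gamma)=z_\gamma$.
\item[(c)] If $\gamma'$ is a tight loop with a different base vertex, then $|H(\xi_\gamma,\xi_{\gamma'})|\le2$.
\item[(d)] Let $c$ be as above, with a base vertex different from that of $\gamma$. If $c$ can be isotoped to meet $\gamma$ at most twice, then $\ell_c(y')\le\ell_c(y)+2t$.
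\end{enumerate}
\end{lemm}

\begin{proof}
Take a path joining vertices and transversal to $\gamma$. It gives a path in the grafted surface if we insert a segment of length $t$, normal to $\gamma$, at each crossing. At an endpoint equal to $v$ we also insert a side of the triangles, which joins a copy of $v$ to the apex. Each inserted displacement is $t$ times the developed unit tangent of $\gamma$, times a constant. The constant depends only on the cone angles and on the topological position of the path. This proves (a).

Put $\zeta=H(\cdot,\xi_\gamma)$. Differentiating the area in (a) at $t=0$ gives
$$\re\Big(\frac{z_\gamma(y)}{|z_\gamma(y)|}\,\overline{\zeta(y)}\Big)=|z_\gamma(y)|,\qquad\text{that is,}\qquad\re\frac{\zeta(y)}{z_\gamma(y)}=1 .$$
A holomorphic function with constant real part is constant, so $\zeta=(1+i\lambda)z_\gamma$ with $\lambda$ real. After grafting, the loop runs along the altitudes of the two triangles and through the rectangle. It is parallel to the old loop and longer by twice the altitude. So $z_\gamma(\xi_\gamma)$ is real and positive. Since $\zeta(\xi_\gamma)=H(\xi_\gamma,\xi_\gamma)$ is also real, $\lambda=0$. This proves (b).

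The loop $\gamma'$ avoids $v$. By the construction in (a), $z_{\gamma'}(\xi_\gamma)$ is a sum of unit complex numbers, one for each crossing of $\gamma$ and $\gamma'$. So (c) follows from (b) and Theorem \ref{thm-crossing}(I).

For (d), take a nearly shortest simple representative of $c$ in $P_y$, transversal to $\gamma$. If it meets $\gamma$ more than twice, the two curves bound a bigon that contains no vertex \cite[Section 1.2]{FM}. This bigon is flat and its side on $\gamma$ is straight, so that side is the shorter one. Pushing $c$ across the bigon removes two crossings and adds arbitrarily little length. When at most two crossings remain, insert a segment of length $t$ at each of them.
\end{proof}

\subsection{Stationarity at an extremal polyhedron}

The next proposition is the counterpart of the convex hull criterion for critical pairs in \cite{MR}.

\begin{prop}\label{prop-stationary}
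If $P$ maximizes $L^2/\area$ on $\mathcal M$, then it has simultaneously stationary tight loops $\gamma_1,\dots,\gamma_k$. More precisely, there are weights $w_i>0$ with $\sum w_i=1$ such that
\begin{equation}\label{eq-eutaxy}
x=K\sum_{i=1}^kw_i\,\xi_{\gamma_i},\qquad K=\frac{2\area(P)}{L}.
\end{equation}
\end{prop}

\begin{proof}
We first show that $L(P_y)\ge\min_\gamma|z_\gamma(y)|$ for $y$ near $x$, where $\gamma$ ranges over the tight loops of $P$. Let $y_j\to x$. Tight loops of $P_{y_j}$, viewed in $P$, are balanced curves with lengths tending to $L$. By Proposition \ref{prop-tight}, a subsequence converges to a tight loop $\gamma$. Eventually these loops have the base vertex and the homotopy class of $\gamma$, so their lengths are $|z_\gamma(y_j)|$. The inequality follows.

Suppose that $x/(2\area(P))$ is not in the convex hull of the finitely many vectors $\xi_\gamma/L$. The real bilinear form $\re H$ is nondegenerate. So there is $a\in E$ with
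$$\frac{\re H(a,\xi_\gamma)}{L}>\frac{\re H(a,x)}{2\area(P)}\qquad\text{for every tight loop }\gamma .$$
By Lemma \ref{lemm-grafting}(b), the left side is the derivative of $\log|z_\gamma|$ in the direction $a$. The right side is the derivative of $\frac12\log\area$. Hence $L^2/\area$ increases in this direction, a contradiction. This proves \eqref{eq-eutaxy}. The same two derivative formulas show that \eqref{eq-eutaxy} is the condition of Definition \ref{defi-stationary}.
\end{proof}

One more lemma is needed for the case in which all the loops share their base vertex. Its combinatorial part is the boundary triangle lemma of \cite{CIM}, whose short proof we include.

\begin{lemm}\label{lemm-sweep}
Let $\gamma_1,\dots,\gamma_k$ be tight loops with the same base vertex $v$. There is a balanced curve $c$ whose only vertex is some $u\ne v$, such that each $\gamma_i$ can be isotoped to meet $c$ at most twice.
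\end{lemm}

\begin{proof}
Let $D$ be the complement of a small ball about $v$. By Theorem \ref{thm-crossing}(II), the loops are chords of $D$, any two of which cross at most once. Perturb them to remove triple points.

A \emph{cap} is a region cut off from $D$ by one chord. A \emph{wedge} is a region bounded by an arc of $\partial D$ and by initial segments of two chords, up to their crossing, where one of the two segments contains no other crossing. Take a cap or a wedge which is minimal under inclusion.

We claim that no chord enters it. If the chord bounding a cap is crossed, its first crossing gives a wedge inside the cap. Suppose that a side of a wedge is crossed, and take the chord which crosses it nearest to $\partial D$. This chord cannot leave the wedge through either side. So it ends on $\partial D$ and gives a smaller wedge. If no side is crossed, any chord inside the region cuts off a smaller cap. This proves the claim.

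Push $\partial D$ across this region and slightly beyond. The moving curve meets each chord at most twice, and the remaining disk has one chord or one crossing fewer. Repeat until no chord is left, and then shrink the disk to a point. We may arrange that the moving curve passes over the vertices one at a time. The curvature behind it grows from $\kappa_v<2\pi$ to $4\pi$. So it jumps over $2\pi$ at some vertex $u\ne v$, and the curve through $u$ is balanced.
\end{proof}

\subsection{Proof of Theorem \ref{thm-polyhedra}}

Every generic polyhedron belongs to a class $\mathcal M$. By Proposition \ref{prop-extremal}, we may assume that $P$ maximizes $L^2/\area$ on $\mathcal M$. Take the loops and weights of Proposition \ref{prop-stationary}. We must prove that $L\le2K$.

\medskip
\textbf{Case I.} The loops $\gamma_i$ have at least two different base vertices. For each base vertex $v$, let $p_v>0$ be the sum of the weights of the loops based at $v$, and let $a_v$ be the sum of the corresponding vectors $w_i\xi_{\gamma_i}$. By Lemma \ref{lemm-grafting}(c),
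$$|H(a_u,a_v)|\le2p_up_v\qquad\text{for }u\ne v .$$
By \eqref{eq-reverse}, the inequality $H(a_v,a_v)>2p_v^2$ cannot hold at two different vertices. Choose a base vertex $v$ with $H(a_v,a_v)\le2p_v^2$. By Lemma \ref{lemm-grafting}(b) and \eqref{eq-eutaxy},
$$p_vL=H(x,a_v)=K\sum_u\re H(a_u,a_v)\le2Kp_v\sum_up_u=2Kp_v .$$

\textbf{Case II.} All the loops $\gamma_i$ have the same base vertex. Let $c$ be the curve given by Lemma \ref{lemm-sweep}. Every simple loop isotopic to $c$ is balanced, so $L\le\ell_c(x)$. Graft successively along $\gamma_1,\dots,\gamma_k$, with heights $tKw_i$. By Lemma \ref{lemm-grafting}(a) and \eqref{eq-eutaxy}, the result corresponds to the point $(1+t)x+O(t^2)$ of $E$. By Lemma \ref{lemm-grafting}(d),
$$(1+t)\,\ell_c(x)\le\ell_c(x)+2tK+O(t^2).$$
Letting $t\to0$ gives $\ell_c(x)\le2K$.

\medskip
In both cases $L\le2K=4\area(P)/L$. This proves Theorem \ref{thm-polyhedra}, and with it Theorem \ref{thm-main}. \qed

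\subsection{Example: the Calabi--Croke sphere}\label{subsect-example}

At a maximizer, \eqref{eq-eutaxy} gives the identity
\begin{equation}\label{eq-identity}
\frac{L^2}{\area(P)}=2\sum_{i,j}w_iw_j\,\re H(\xi_{\gamma_i},\xi_{\gamma_j}).
\end{equation}
For loops with different base vertices, the corresponding term is the sum of the sines of their crossing angles. Our proof bounds each sine by $1$.

The double of the equilateral triangle of side $1$ is a generic polyhedron of area $\sqrt3/2$. Its tight loops are the three doubled altitudes, of length $\sqrt3$. Any two of them cross exactly twice, at the centers of the two faces. So the count in Theorem \ref{thm-crossing}(I) is optimal. The crossing angles are $\pi/3$, and every $H(\xi_{\gamma_i},\xi_{\gamma_j})$ equals $\sqrt3$. The gap between Theorem \ref{thm-main} and \eqref{eq-CC} is thus exactly the factor $\sin(\pi/3)$. For convex spheres, the conjecture would follow if the weighted average in \eqref{eq-identity} were at most $\sqrt3$ at every maximizer. We do not know how to prove this.

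\begin{thebibliography}{99}

\bibitem{ABHS} A. Abbondandolo, B. Bramham, U. Hryniewicz, and P. Salom\~ao, \textit{A systolic inequality for geodesic flows on the two-sphere}, Math. Ann. 367 (2017), 701--753.

\bibitem{AM} L. Ambrozio and R. Montezuma, \textit{On the min-max width of unit volume three-spheres}, J. Differential Geom. 126 (2024), 875--907.

\bibitem{AMS} L. Ambrozio, R. Montezuma, and R. Santos, \textit{The width of embedded circles}, arXiv:2307.12939.

\bibitem{Ang88} S. Angenent, \textit{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{Ang91} S. Angenent, \textit{Parabolic equations for curves on surfaces. Part II}, Ann. of Math. 133 (1991), 171--215.

\bibitem{Bal} F. Balacheff, \textit{A local optimal diastolic inequality on the two-sphere}, J. Topol. Anal. 2 (2010), 109--121.

\bibitem{Bav} C. Bavard, \textit{Systole et invariant d'Hermite}, J. Reine Angew. Math. 482 (1997), 93--120.

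\bibitem{Bir} G. D. Birkhoff, \textit{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. 18 (1917), 199--300.

\bibitem{Cal} E. Calabi, \textit{Extremal isosystolic metrics for compact surfaces}, S\'emin. Congr. 1, Soc. Math. France, 1996.

\bibitem{CaCao} E. Calabi and J. Cao, \textit{Simple closed geodesics on convex surfaces}, J. Differential Geom. 36 (1992), 517--549.

\bibitem{Cr82} C. Croke, \textit{Poincar\'e's problem and the length of the shortest closed geodesic on a convex hypersurface}, J. Differential Geom. 17 (1982), 595--634.

\bibitem{Cr88} C. Croke, \textit{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem{CIM} E. Curtis, D. Ingerman, and J. Morrow, \textit{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.

\bibitem{Dav} M. Davis, \textit{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983), 293--324.

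\bibitem{DH} J. Dibble and J. A. Hoisington, \textit{Area and antipodal distance in convex hypersurfaces}, arXiv:2604.02667.

\bibitem{DE} A. Douady and C. Earle, \textit{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem{FM} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Gra} M. Grayson, \textit{Shortening embedded curves}, Ann. of Math. 129 (1989), 71--111.

\bibitem{HM} J. Hass and F. Morgan, \textit{Geodesics and soap bubbles in surfaces}, Math. Z. 223 (1996), 185--196.

\bibitem{MR} R. Montezuma and I. Ribeiro, \textit{The min-max width of spheres associated to the distance function}, arXiv:2503.12477.

\bibitem{MR2} R. Montezuma and I. Ribeiro, \textit{Diastolic inequalities for the distance function min-max width of spheres}, arXiv:2611.05315.

\bibitem{NR} A. Nabutovsky and R. Rotman, \textit{The length of the shortest closed geodesic on a 2-dimensional sphere}, Int. Math. Res. Not. 2002, 1211--1222.

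\bibitem{Pog} A. V. Pogorelov, \textit{Quasi-geodesic lines on a convex surface}, Mat. Sb. 25 (1949), 275--306.

\bibitem{Poi} H. Poincar\'e, \textit{Sur les lignes g\'eod\'esiques des surfaces convexes}, Trans. Amer. Math. Soc. 6 (1905), 237--274.

\bibitem{Rot} R. Rotman, \textit{The length of a shortest closed geodesic and the area of a 2-dimensional sphere}, Proc. Amer. Math. Soc. 134 (2006), 3041--3047.

\bibitem{RS} H. Rubinstein and M. Scharlemann, \textit{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996), 1005--1026.

\bibitem{Sab04} S. Sabourau, \textit{Filling radius and short closed geodesics of the 2-sphere}, Bull. Soc. Math. France 132 (2004), 105--136.

\bibitem{Sab10} S. Sabourau, \textit{Local extremality of the Calabi--Croke sphere for the length of the shortest closed geodesic}, J. London Math. Soc. 82 (2010), 549--562.

\bibitem{Thu} W. Thurston, \textit{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.

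\bibitem{Tre} A. Treibergs, \textit{Estimates of volume by the length of shortest closed geodesics on a convex hypersurface}, Invent. Math. 80 (1985), 481--488.

\bibitem{Tro} M. Troyanov, \textit{Les surfaces euclidiennes \`a singularit\'es coniques}, Enseign. Math. 32 (1986), 79--94.

\end{thebibliography}
\end{document}
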